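\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\alg}{Alg}
\DeclareMathOperator{\psh}{PSh}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\app}{app}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\ww}{\mathrm{w}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\Cl}{\mathfrak{S}}
\newcommand{\Sc}{\mathbf{Sc}}
\newcommand{\Lam}{\mathbf{Lam}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\red}{\twoheadrightarrow}

\title{What is a Model of a Substructural Lambda Calculus?}
\author{Claude}
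\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Faveri proved that three notions of model of the linear $\lambda$-calculus are equivalent: semiclosed operads, algebras for the initial semiclosed operad, and a finitely axiomatised variety of $\lambda$-algebras.
We determine what becomes of this theorem for every choice of structural rules, that is, for every faithful Cartesian club.
Semiclosed operads are always equivalent to a variety of $\lambda$-algebras, and they always satisfy Scott's representation theorem.
The triple equivalence holds if and only if the club allows exchange. This covers the affine calculus, the $\lambda I$-calculus and infinitely many others, and in each case one closed equation over a finite basis of combinators axiomatises the models.
Without exchange, exactly two clubs admit a finite axiomatisation: the planar one and the ordered affine one.
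The negative results rule out arbitrary equivalences of categories.
\end{abstract}

\section{Introduction}
Models of the $\lambda$-calculus have long been described in two ways.
Curry's description is equational: a model is a combinatory algebra subject to finitely many further axioms \cite{Curry,B84}.
Scott's is categorical: a model is a reflexive object in a Cartesian closed category \cite{Scott}.
Hyland \cite{H17} connected them through semiclosed clones, which he showed to be equivalent to the algebras for the clone of $\lambda$-terms.
De Faveri \cite{DF} recently did the same for the linear calculus. He proved that semiclosed symmetric operads, algebras for the operad of linear terms, and $\mathbf{BCI}$-algebras satisfying fourteen closed equations form equivalent categories. He proposed the $\lambda I$-calculus as the next case.

A choice of structural rules is encoded by a \emph{faithful Cartesian club} $\Cl$ \cite{Tronin,Shulman}, a category of functions between finite ordinals which says how variables may be rearranged, copied and discarded.
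There are infinitely many clubs with exchange (the \emph{symmetric} ones) and infinitely many without \cite{Forsman}.
Each has a category of semiclosed $\Cl$-operads, with an initial object $L$.
We ask whether this category is equivalent to a variety, to a finitely axiomatised variety, and to the category of $L$-algebras.
Theorem~\ref{thm:final} gives the complete answer.
\begin{center}
\begin{tabular}{l|ccc}
club & variety & finitely axiomatised & $L$-algebras\\ \hline
any symmetric club & yes & yes & yes\\
identities; monotone injections & yes & yes & no\\
any other club & yes & no & no
\end{tabular}
\end{center}
In the first row a single closed equation suffices, in addition to the reduction laws of the combinators. This sharpens \cite{DF} in the linear case as well.

For the positive answers, we show that a semiclosed planar operad carries a monoidal category, and that structural rules amount to a monoidal functor into it.
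The negative answers come from one feature of reduction without exchange: two variables that have been packed into one argument cannot be passed separately to a variable on their left.

\subparagraph*{Content of the paper}
Section 2 collects the background, and Section 3 introduces semiclosed $\Cl$-operads and the operad $L$.
Section 4 describes structural rules as functors and derives Scott's representation theorem (Theorem~\ref{thm:scott}).
Section 5 defines $\Cl$-$\lambda$-algebras and proves them equivalent to semiclosed operads (Theorem~\ref{thm:variety}).
Section 6 treats symmetric clubs (Theorems~\ref{thm:triple} and~\ref{thm:one}).
Section 7 proves the negative results and ends with the classification.
Two proofs are deferred to the appendix.

\subparagraph*{Related work}
Besides \cite{H17,DF}, the closest work is Hasegawa's note \cite{HP}. It proves that semiclosed planar operads are equivalent to a finitely axiomatised class of Tomita's $\mathbf{BI}(-)^\bullet$-algebras \cite{Tomita}, and it discusses the symmetric, braided and Cartesian variants.
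Our Proposition~\ref{prop:planar} is his theorem with a different list of axioms. We prove it by the method of indeterminates, as presented by Selinger \cite{S02} and used in \cite{DF}.
The category of Section 4 is a non-extensional form of Hasegawa's combinators with an arity \cite{H23}.
Nester \cite{Nester} relates planar $\lambda$-models to semiclosed operads and obtains a planar representation theorem by splitting idempotents; we follow the presheaf argument of \cite{H17,DF}.
Reflexive objects for substructural calculi appear in \cite{J93}, and combinatory axioms for $\lambda I$-conversion go back to Rosser \cite{Rosser}.
Kuzmin, Nester, Reimaa and Speight \cite{KNRS} work over an arbitrary club, with the weaker notions of combinatory completeness and weakly-closed operad.
De Faveri presents his theorem as the linear instance of a correspondence conjectured there. Theorem~\ref{thm:variety} establishes it, in the same sense, for all clubs.

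\section{Preliminaries}

\subsection{Clubs}
Let $\mathbf{Fun}$ be the category of the sets $n=\{1,\dots,n\}$, $n\in\mathbb N$, and all functions. It is strict monoidal under $+$. In a sum of functions we write $n$ for $\id_n$.
For $a:m\to n$ and $\vec k=(k_1,\dots,k_n)$, the function
\[
a\wr\vec k: k_{a1}+\dots+k_{am}\to k_1+\dots+k_n
\]
maps the $j$-th block identically onto the $a(j)$-th block. Directly from the definition,
\begin{equation}\label{eq:wreath}
\begin{gathered}
(b\circ a)\wr\vec k=(b\wr\vec k)\circ\bigl(a\wr(k_{b1},k_{b2},\dots)\bigr),\\
(a+b)\wr(\vec k,\vec l)=a\wr\vec k+b\wr\vec l,\qquad
(a\wr\vec k)\wr\vec l=a\wr\vec l\,',
\end{gathered}
\end{equation}
where $l'_i$ is the sum of the entries of $\vec l$ in the $i$-th block.

\begin{definition}[\cite{Tronin,Shulman}]
A \emph{faithful Cartesian club}, or \emph{club}, is a subcategory $\Cl$ of $\mathbf{Fun}$ that contains all objects and is closed under $+$ and under every $(-)\wr\vec k$.
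It is \emph{symmetric} if it contains all bijections.
\end{definition}

Examples are $\mathbf{Id}$ (identities), $\mathbf{Minj}$ (monotone injections), $\mathbf{Bij}$, $\mathbf{Inj}$, $\mathbf{Srj}$ and $\mathbf{Fun}$. They govern the planar, ordered affine, linear, affine, $\lambda I$ and ordinary calculi.
The surjections $a$ with $\min a^{-1}(1)<\min a^{-1}(2)<\cdots$ form a club that has contraction and is not symmetric.

Let $\tau:2\to2$ be the transposition and $\mu_k:k\to1$ the unique map.
Let $D\subseteq\mathbb N$ be the set of sizes of fibres of maps in $\Cl$.

\begin{lemma}[cf.\ {\cite[Section 2.1]{Forsman}}]\label{lem:clubs}
If $k,n_1,\dots,n_k\in D$, then $n_1+\dots+n_k\in D$. Moreover:
\begin{enumerate}
\item If $\Cl$ is symmetric, it consists of all maps with fibre sizes in $D$. The set $D$ is $\{0,1\}$, or $\mathbb N$, or $1+M$ for a submonoid $M$ of $(\mathbb N,+)$.
\item Otherwise, every bijection in $\Cl$ is an identity. Either $\Cl$ is $\mathbf{Id}$ or $\mathbf{Minj}$, or all its maps are surjective and $D$ contains some $d\ge2$.
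\end{enumerate}
\end{lemma}
\begin{proof}
Taking all $k_i$ in $\{0,1\}$, we see that $\Cl$ contains the restriction of each of its maps over any subset of the codomain.
Hence $k\in D$ iff $\mu_k\in\Cl$, and $\mu_k\circ(\mu_{n_1}+\dots+\mu_{n_k})$ gives the first claim.
Also, a non-monotone injection restricts to $\tau$, and so forces symmetry.
If $D$ contains $0$ and some $d\geq2$, then it contains $2$, so $D=\mathbb N$ and $\tau=(\mu_2\wr(2))\circ(\mu_0+2+\mu_0)\in\Cl$.
If $0\notin D$, then $k,l\in D$ implies $k+l-1\in D$.
Both statements now follow, since every function is a bijection followed by a sum of maps $\mu_k$.
\end{proof}

\begin{lemma}\label{lem:fp}
The clubs $\mathbf{Id}$ and $\mathbf{Minj}$ and all symmetric clubs are finitely presented as strict monoidal categories.
In the symmetric case the generators can be taken to be $\tau$ and the $\mu_k$ with $k$ in a finite set $D_0\subseteq D$.
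\end{lemma}
The proof is in Appendix~\ref{app:proofs}.

\subsection{Operads}
A \emph{planar operad} $O$ consists of sets $O(n)$, an element $1\in O(1)$, and an associative and unital composition. This sends $g\in O(n)$ and $f_i\in O(k_i)$ to $g\an{f_1,\dots,f_n}\in O(k_1+\dots+k_n)$.

\begin{definition}
An \emph{$\Cl$-operad} is a planar operad with maps $[-]a:O(m)\to O(n)$, for $a:m\to n$ in $\Cl$, such that
\begin{itemize}
\item[(A1)] $[f]\id=f$ and $[[f]a]b=[f](b\circ a)$;
\item[(A2)] $g\an{[f_1]a_1,\dots,[f_n]a_n}=[g\an{f_1,\dots,f_n}](a_1+\dots+a_n)$;
\item[(A3)] $([g]a)\an{f_1,\dots,f_n}=[g\an{f_{a1},\dots,f_{am}}](a\wr\vec k)$, where $f_i\in O(k_i)$.
\end{itemize}
Morphisms preserve the identity, the composition and the action.
\end{definition}

For a set $A$, the functions $A^n\to A$ form an $\Cl$-operad with $([f]a)(x_1,\dots,x_n)=f(x_{a1},\dots,x_{am})$.
An \emph{$O$-algebra} is a set $A$ with a morphism from $O$ to this operad.
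The $O$-algebras form a variety $\alg(O)$, and composition makes $O(0)$ one of them.
All varieties in this paper are one-sorted and finitary.

\subsection{The lambda calculus}
We use the Church--Rosser theorem and two further facts from \cite{B84}.
\begin{itemize}
\item Head reduction terminates on every term that is $\beta$-equal to a head normal form (Theorem 8.3.11).
\item \emph{Genericity}: if $M$ has no head normal form, $N$ is normal and $C[M]=_\beta N$, then $C[M']=_\beta N$ for all $M'$ (Proposition 14.3.24).
\end{itemize}
A \emph{combination} is a term built from variables by application alone.
For $a:m\to n$ we put
\[
\mathbf I=\lambda x.x,\qquad \mathbf B=\lambda xyz.x(yz),\qquad \mathbf W_a=\lambda zx_1\dots x_n.\,z\,x_{a1}\cdots x_{am}.
\]
Thus $\mathbf W_\tau$, $\mathbf W_{\mu_0}$ and $\mathbf W_{\mu_2}$ are the usual $\mathbf C$, $\mathbf K$ and $\mathbf W$.

\section{Substructural lambda calculi}

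\begin{definition}[cf.\ \cite{H17,DF}]
A \emph{semiclosed} $\Cl$-operad is an $\Cl$-operad with maps $r:O(n)\to O(n+1)$ and $s:O(n+1)\to O(n)$ such that
\[
r\circ s=\id,\qquad r(f\an{\vec g})=r(f)\an{\vec g,1},\qquad s(f\an{\vec g,1})=s(f)\an{\vec g}.
\]
With the morphisms that commute with $r$ and $s$, these form a category $\Sc(\Cl)$.
\end{definition}

Put $\app=r(1)$. Then $r(f)=\app\an{f,1}$ and $sr(f)=(sr(1))\an f$.
By (A2), $r([f]a)=[r(f)](a+1)$, and $sr$ commutes with the action. Hence
\begin{equation}\label{eq:equiv}
s([f](a+1))=sr([s(f)]a)=[srs(f)]a=[s(f)]a .
\end{equation}
So $r$ and $s$ are automatically equivariant, and for $\mathbf{Bij}$ and $\mathbf{Fun}$ we recover the definitions of \cite{DF} and \cite{H17}.

We compute in $O$ with \emph{planar} expressions. They are built from variables, each used exactly once, by the operations $f\an{-,\dots,-}$, by application (meaning $\app$), and by abstraction of the rightmost free variable (meaning $s$).
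An expression with $n$ free variables, read from left to right, denotes an element of $O(n)$.
Substitution denotes composition, by the axiom for $s$. The $\beta$-rule is valid, since $\app\an{s(f),g}=f\an{1,\dots,1,g}$.
In particular, every $f\in O(n)$ satisfies
\begin{equation}\label{eq:name}
f=s^n(f)\,x_1\cdots x_n,\qquad\text{with } s^n(f)\in O(0).
\end{equation}

\begin{lemma}\label{lem:conservative}
A morphism of $\Sc(\Cl)$ that is bijective in arity $0$ is an isomorphism.
\end{lemma}
\begin{proof}
Via $s^n$ and $r^n$, its $n$-th component is a retract of its $0$-th component. A retract of a bijection is a bijection.
\end{proof}

\subsection{The operad of lambda terms}
Fix an infinite stock of variables other than $x_1,x_2,\dots$.
Let $T(n)$ be the set of $\lambda$-terms, modulo $=_\beta$, whose free variables are in the stock or among $x_1,\dots,x_n$.
With substitution, renaming, $r(M)=Mx_{n+1}$ and $s(M)=\lambda x_{n+1}.M$, this is a semiclosed $\Cl$-operad for every $\Cl$. The set $T(0)$ is the open term model.

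The category $\Sc(\Cl)$ is defined by many-sorted equations, so it has an initial object $L$.
For every semiclosed $O$, the morphism $L\to O$ makes $O(0)$ an $L$-algebra.

For symmetric clubs $L$ has the expected description.
A \emph{$D$-term} in the context $x_1,\dots,x_n$ is a $\lambda$-term with no other free variables, in which the number of occurrences of each $x_i$ and of each bound variable lies in $D$.

\begin{proposition}\label{prop:initial}
If $\Cl$ is symmetric, $L$ is the suboperad of $T$ formed by the classes of $D$-terms.
\end{proposition}
The proof is in Appendix~\ref{app:proofs}.

\section{Semiclosed operads}
We now fix a semiclosed planar operad $O$ and describe all the ways of making it an $\Cl$-operad.

\begin{definition}
Let $\E_O(m,n)$ be the set of those $e\in O(1+n)$ that satisfy
\begin{equation}\label{eq:star}
e\an{\lambda\vec y.\,h(z\vec y),\ \vec x}=h\;e\an{z,\vec x}
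\end{equation}
in $O(2+n)$. Here $\vec y$ has length $m$ and $\vec x$ has length $n$.
For $e\in\E_O(m,n)$, $d\in\E_O(n,l)$ and $e'\in\E_O(m',n')$, put
\begin{equation}\label{eq:ops}
\id_m=z\vec y,\qquad
d\circ e=d\an{\lambda\vec x.\,e\an{z,\vec x},\ \vec v},\qquad
e\otimes e'=e'\an{e\an{z,\vec x},\ \vec x'}.
\end{equation}
For $f\in O(k)$, put $\hat f=z\;f\an{\vec x}\in O(1+k)$.
\end{definition}

We record two instances of \eqref{eq:star}. Taking $h=\lambda t.t$ gives
\begin{equation}\label{eq:eta}
e\an{\lambda\vec y.z\vec y,\ \vec x}=e\an{z,\vec x}.
\end{equation}
Taking $h=\lambda t.F\an{\vec u,t}$ and $z=\lambda\vec y.G$, where $G$ is an expression whose last free variables are $\vec y$, gives
\begin{equation}\label{eq:out}
e\an{\lambda\vec y.F\an{\vec u,G},\ \vec x}=F\an{\vec u,\ e\an{\lambda\vec y.G,\vec x}}.
\end{equation}

\begin{lemma}\label{lem:E}
$\E_O$ is a strict monoidal category with objects $\mathbb N$ and tensor $+$ on objects.
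The map $f\mapsto\hat f$ is a bijection $O(k)\to\E_O(1,k)$. It sends $1$ to $\id_1$ and $g\an{f_1,\dots,f_n}$ to $(\hat f_1\otimes\dots\otimes\hat f_n)\circ\hat g$.
\end{lemma}
\begin{proof}
The elements $\id_m$ and $\hat f$ satisfy \eqref{eq:star} by the $\beta$-rule. For composites and tensors, \eqref{eq:star}, \eqref{eq:eta} and \eqref{eq:out} give
\begin{align*}
(d\circ e)\an{\lambda\vec y.h(z\vec y),\vec v}
&=d\an{\lambda\vec x.\,h\,e\an{z,\vec x},\vec v}
=h\,(d\circ e)\an{z,\vec v},\\
(e\otimes e')\an{\lambda\vec y\vec y'.h(z\vec y\vec y'),\vec x,\vec x'}
&=e'\an{\lambda\vec y'.h(e\an{z,\vec x}\vec y'),\vec x'}
=h\,(e\otimes e')\an{z,\vec x,\vec x'}.
\end{align*}
Both $\circ$ and $\otimes$ are associative because substitution is.
We have $\id_n\circ e=e$ by the $\beta$-rule and $e\circ\id_m=e$ by \eqref{eq:eta}.
Clearly $\id_0$ is a unit for $\otimes$, and $\id_m\otimes\id_{m'}=\id_{m+m'}$.
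For the interchange law, apply \eqref{eq:out} to $d$ with $F\an t=\lambda\vec x'.e'\an{t,\vec x'}$:
\begin{align*}
(d\otimes d')\circ(e\otimes e')
&=d'\an{d\an{\lambda\vec x\vec x'.e'\an{e\an{z,\vec x},\vec x'},\vec v},\vec v'}\\
&=d'\an{\lambda\vec x'.e'\an{(d\circ e)\an{z,\vec v},\vec x'},\vec v'}
=(d\circ e)\otimes(d'\circ e').
\end{align*}
The inverse of $f\mapsto\hat f$ is $e\mapsto e\an{\lambda t.t,\vec x}$.
Indeed $\hat f\an{\lambda t.t,\vec x}=f$. Conversely, for $e\in\E_O(1,k)$, equation \eqref{eq:star} with $z=\lambda t.t$ and then \eqref{eq:eta} give $h\,e\an{\lambda t.t,\vec x}=e\an{h,\vec x}$.
Finally, $\hat f_1\otimes\dots\otimes\hat f_n=z\,f_1\cdots f_n$. Its composite with $\hat g$ is $(\lambda\vec y.z\,g\an{\vec y})f_1\cdots f_n=z\,g\an{f_1,\dots,f_n}$.
\end{proof}

\begin{definition}
An \emph{$\Cl$-structure} on $O$ is a strict monoidal functor $\omega:\Cl\to\E_O$ that is the identity on objects and satisfies
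\begin{equation}\label{eq:nat}
(\hat f_1\otimes\dots\otimes\hat f_n)\circ\omega_a
=\omega_{a\wr\vec k}\circ(\hat f_{a1}\otimes\dots\otimes\hat f_{am})
\end{equation}
for all $a:m\to n$ in $\Cl$ and all $f_i\in O(k_i)$.
\end{definition}

\begin{proposition}\label{prop:structure}
The actions that make $O$ an $\Cl$-operad correspond bijectively to the $\Cl$-structures on $O$, via
\[
\omega_a=[z\vec y](1+a),\qquad [f]a=\omega_a\an{\lambda\vec y.f\an{\vec y},\ \vec x}.
\]
A morphism of semiclosed planar operads preserves the actions iff it preserves every $\omega_a$.
\end{proposition}
\begin{proof}
Suppose $\omega$ is given. The second formula says that $\widehat{[f]a}=\omega_a\circ\hat f$.
By Lemma~\ref{lem:E}, the axioms (A1), (A2) and (A3) follow from functoriality, monoidality and \eqref{eq:nat}, respectively.
The first formula recovers $\omega$, since by \eqref{eq:eta}
\[
[z\vec y](1+a)=(\id_1\otimes\omega_a)\an{\lambda z\vec y.z\vec y,\ z,\ \vec x}
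=\omega_a\an{\lambda\vec y.z\vec y,\vec x}=\omega_a .
\]

Suppose now that an action is given, and define $\omega_a$ by the first formula.
For $F\in O(p+m)$, axiom (A3) and the $\beta$-rule give
\begin{equation}\label{eq:key}
\omega_a\an{\lambda\vec y.F\an{\vec u,\vec y},\ \vec x}=[F](p+a).
\end{equation}
The case $p=0$ shows that the second formula recovers the action.
By \eqref{eq:key} and (A2), both sides of \eqref{eq:star} for $\omega_a$ equal $[h(z\vec y)](2+a)$.
By (A1) and \eqref{eq:key}, $\omega$ preserves identities and $\omega_b\circ\omega_a=[\omega_a](1+b)=\omega_{b\circ a}$.
By (A3), (A2) and (A1),
\[
\omega_a\otimes\omega_b=[\omega_a\,\vec y'](1+n+b)=[z\vec y\vec y'](1+a+b)=\omega_{a+b}.
\]
Both sides of \eqref{eq:nat} equal $[z\,f_{a1}\cdots f_{am}](1+a\wr\vec k)$, the left one by (A3) and the right one by \eqref{eq:key}.
The statement on morphisms is read off the two formulas.
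\end{proof}

Call an operation of $O$ \emph{basic} if it is $1$, or $\app$, or nullary.

\begin{lemma}\label{lem:basic}
Let $X$ generate $\Cl$ as a monoidal category, and let $\omega:\Cl\to\E_O$ be strict monoidal and the identity on objects.
If \eqref{eq:nat} holds for $a\in X$ and basic $f_i$, then $\omega$ is an $\Cl$-structure.
\end{lemma}
\begin{proof}
Consider the maps $a$ for which \eqref{eq:nat} holds with all tuples of basic operations. They include the identities.
A reindexed tuple of basic operations is again such a tuple, so by the first two identities of \eqref{eq:wreath} these maps are closed under $\circ$ and $+$. They therefore exhaust $\Cl$.

Next, suppose \eqref{eq:nat} holds for $a$ with $\vec f$, and for $a\wr\vec k$ with $\vec g=(\vec g_1,\dots,\vec g_n)$.
By Lemma~\ref{lem:E} and the third identity of \eqref{eq:wreath}, it then holds for $a$ with $(f_1\an{\vec g_1},\dots,f_n\an{\vec g_n})$.
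By \eqref{eq:name}, every tuple is obtained by composing finitely many layers of basic operations in this way.
\end{proof}

\subsection{Scott's representation theorem for an arbitrary club}
An \emph{$\Cl$-monoidal category} is a monoidal category with natural maps
\[
\delta^a:Z_1\otimes\dots\otimes Z_n\to Z_{a1}\otimes\dots\otimes Z_{am}\qquad(a:m\to n\text{ in }\Cl).
\]
We require $\delta^{\id}=\id$, $\delta^{b\circ a}=\delta^a\circ\delta^b$ and $\delta^{a+b}=\delta^a\otimes\delta^b$. We also require $\delta^a$ to equal $\delta^{a\wr\vec k}$ when each $Z_i$ is a $k_i$-fold tensor.
For any object $U$, the maps $U^{\otimes n}\to U$ then form an $\Cl$-operad, the \emph{endomorphism operad}, with $[f]a=f\circ\delta^a$.
The category is \emph{closed} if each $-\otimes Z$ has a right adjoint $Z\multimap-$.
A \emph{reflexive object} is an object $U$ together with maps exhibiting $U\multimap U$ as a retract of $U$.
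Composing with these maps makes its endomorphism operad semiclosed.

\begin{theorem}\label{thm:scott}
For every club $\Cl$, every semiclosed $\Cl$-operad is isomorphic in $\Sc(\Cl)$ to the endomorphism operad of a reflexive object in a closed $\Cl$-monoidal category of presheaves.
\end{theorem}
\begin{proof}
By \eqref{eq:nat}, the morphisms $\omega_a\circ(\hat f_1\otimes\dots\otimes\hat f_m)$ form a monoidal subcategory of $\E_O$. Let $\mathcal O$ be its opposite.
At the objects $k_1,\dots,k_n$ put $\delta^a=\omega_{a\wr\vec k}$.
These maps are natural with respect to tensors of morphisms $\hat f$, by \eqref{eq:nat} and \eqref{eq:wreath}. They are natural with respect to the $\omega_{b_i}$, for $b_i:k_i\to l_i$, because
\[
(b_1+\dots+b_n)\circ(a\wr\vec k)=(a\wr\vec l)\circ(b_{a1}+\dots+b_{am}).
\]
So $\mathcal O$ is $\Cl$-monoidal by \eqref{eq:wreath}.

Day convolution \cite{Day} makes $\psh(\mathcal O)$ closed monoidal, with strong monoidal Yoneda embedding.
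An element of $(F_1\otimes\dots\otimes F_n)(c)$ is the class of a tuple $(h,\xi_1,\dots,\xi_n)$ with $h:c\to k_1+\dots+k_n$ and $\xi_i\in F_i(k_i)$.
Send it to the class of $(\delta^a\circ h,\xi_{a1},\dots,\xi_{am})$.
This is well defined by naturality of $\delta^a$, and it is natural in the $F_i$.
The axioms hold for representable $F_i$. They follow in general, since every element comes from a tensor of representables.

Let $U=\mathcal O(-,1)$. By Lemma~\ref{lem:E} and the Yoneda lemma, its endomorphism operad is $O$, and $(U\multimap U)(n)=\mathcal O(n+1,1)=O(n+1)$.
A morphism of $\mathcal O$ acts on $U$ by $g\mapsto[g\an{\vec f}]a$, and on $U\multimap U$ by $g\mapsto[g\an{\vec f,1}](a+1)$.
The maps $r$ and $s$ commute with these actions. Hence they make $U$ reflexive, and they induce the given semiclosed structure.
\end{proof}

\section{Substructural lambda algebras}

\subsection{The planar case}
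Let $A$ be a set with a binary application, a unary operation $(-)^\bullet$ and constants $\bb,\ii$.
A \emph{polynomial} in the indeterminates $x_1,\dots,x_n$ is built by application from elements of $A$ and the $x_i$, which occur exactly once each and in this order.
If $x$ is the last indeterminate of a polynomial, define
\[
\lambda^*x.x=\ii,\qquad
\lambda^*x.pq=\begin{cases}\bb\,p\,(\lambda^*x.q)&\text{if $x$ occurs in $q$,}\\ \bb\,q^\bullet(\lambda^*x.p)&\text{if $x$ occurs in $p$.}\end{cases}
\]
In the last case $q$ has no indeterminates, and $q^\bullet$ is computed from its value in $A$.

In the equations below, $h,x,y,z$ are indeterminates, while $u,u',v,u_i$ are \emph{parameters} ranging over $A$.
The \emph{closure} of an equation is obtained by abstracting all its indeterminates with $\lambda^*$. It is an ordinary identity in the parameters.

\begin{definition}
$A$ is a \emph{planar $\lambda$-algebra} if it satisfies the closures of
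\begin{itemize}
\item[(P0)] $\ii u=u$, \quad $\bb uu'v=u(u'v)$, \quad $u^\bullet v=vu$;
\item[(P1)] $\bb\ii\ii=\ii$, \quad $\bb\ii(\bb xy)=\bb xy$;
\item[(P2)] $\bb(\bb xy)z=\bb x(\bb yz)$;
\item[(P3)] $\bb v^\bullet(\bb(\bb x)y)=\bb x(\bb v^\bullet y)$;
\item[(P4)] $\bb v^\bullet(\bb u^\bullet(\bb\bb x))=\bb(uv)^\bullet x$;
\item[(P5)] $u^\bullet=\bb u^\bullet\ii$, \quad $\bb=\lambda^*xyz.x(yz)$.
\end{itemize}
\end{definition}

Polynomials form a planar operad under substitution. Let $P_A$ be its quotient by the operad congruence $\sim$ generated by
\[
\ii x\sim x,\qquad \bb xyz\sim x(yz),\qquad u^\bullet x\sim xu,
\]
together with the identification of each polynomial without indeterminates with its value.
By (P0), congruent polynomials define the same function on $A$. Hence $P_A(0)=A$.

\begin{lemma}\label{lem:xi}
If $A$ is a planar $\lambda$-algebra, then $r(t)=tx$ and $s(t)=\lambda^*x.t$ make $P_A$ semiclosed.
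\end{lemma}
\begin{proof}
By induction on $t$, we have $(\lambda^*x.t)x\sim t$, and $\lambda^*x$ commutes with substitution for the other indeterminates.
By the first fact, an equation whose closure holds in $A$ holds in $P_A$. So (P1)--(P4) hold in $P_A$.

It remains to prove that $t\sim t'$ implies $\lambda^*x.t\sim\lambda^*x.t'$.
We may assume that $t'$ arises by replacing one subterm $e$ by $e'$, where $e\sim e'$ is an instance of a generating relation.
Suppose $x$ does not occur in $e$. Then either $e$ reappears unchanged in $\lambda^*x.t$, or it lies in some $q$ of which only the value is used. In both cases we are done.

If $x$ occurs in $e$, then $\lambda^*x.t$ and $\lambda^*x.t'$ place $\lambda^*x.e$ and $\lambda^*x.e'$ in the same context. So it suffices to compare the latter two.
\begin{itemize}
\item For $\ii p\sim p$ we need $\bb\ii(\lambda^*x.p)\sim\lambda^*x.p$. This is (P1), as $\lambda^*x.p$ is $\ii$ or has the form $\bb p'q'$.
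\item For $u^\bullet p\sim pu$, both abstractions are $\bb u^\bullet(\lambda^*x.p)$.
\item For $\bb p_1p_2p_3\sim p_1(p_2p_3)$, the required relation is an instance of (P2), (P3) or (P4), according as $x$ occurs in $p_3$, $p_2$ or $p_1$.\qedhere
\end{itemize}
\end{proof}

In particular, an equation between polynomials holds in $P_A$ if and only if its closure holds in $A$.

\begin{proposition}[Hasegawa \cite{HP}]\label{prop:planar}
The functors $A\mapsto P_A$ and $O\mapsto O(0)$ form an equivalence between planar $\lambda$-algebras and $\Sc(\mathbf{Id})$.
Here $O(0)$ has $\ii=\lambda x.x$, $\bb=\lambda xyz.x(yz)$ and $u^\bullet=\lambda x.xu$.
\end{proposition}
\begin{proof}
A polynomial $t$ over $O(0)$ denotes an operation $\epsilon(t)$ of $O$. By induction and the $\beta$-rule, $\epsilon(\lambda^*x.t)=\lambda x.\epsilon(t)$.
The two sides of each of (P0)--(P5) are $\beta$-convertible as planar expressions. For instance, those of (P2), (P3) and (P4) reduce to $\lambda t.x(y(zt))$, $\lambda t.x(ytv)$ and $\lambda t.xt(uv)$.
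Thus $O(0)$ is a planar $\lambda$-algebra.
The map $\epsilon$ induces a morphism $P_{O(0)}\to O$ of semiclosed operads, natural in $O$, and this is invertible by Lemma~\ref{lem:conservative}.
Conversely, (P5) says that the structure induced on $P_A(0)=A$ is the original one.
\end{proof}

\subsection{An equational characterisation}
Fix a presentation of $\Cl$ as a strict monoidal category, with generators $X\subseteq\Cl$ and relations $R$. We may always take $X=\Cl$.
For each $a:m\to n$ in $X$, introduce a constant $\ww_a$ and the polynomial $\omega_a=\ww_azx_1\cdots x_n$.
Reading $\lambda$ as $\lambda^*$ in \eqref{eq:ops}, we obtain a polynomial $\omega_E$ for every formal expression $E$ built from generators and identities by $\circ$ and $+$.

\begin{definition}\label{def:lam}
An \emph{$\Cl$-$\lambda$-algebra} is a planar $\lambda$-algebra with constants $\ww_a$, $a\in X$, that satisfies the closures of the following equations:
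\begin{itemize}
\item[(S1)] $\ww_a=\lambda^*z\vec x.\,\ww_az\vec x$, for $a\in X$;
\item[(S2)] $\ww_a(\lambda^*\vec y.h(z\vec y))\,\vec x=h(\ww_az\vec x)$, for $a\in X$;
\item[(S3)] $\omega_E=\omega_{E'}$, for each relation $E=E'$ in $R$;
\item[(S4)] $\ww_az\,p_1\cdots p_n=\omega_E\an{\lambda^*\vec y.\,z\,p'_1\cdots p'_m,\ \vec x}$, for $a:m\to n$ in $X$.
\end{itemize}
In (S4), each $p_i$ is an indeterminate, an application of two indeterminates, or the parameter $u_i$. The list $\vec x$ consists of the indeterminates of $p_1,\dots,p_n$. Each $p'_j$ is a copy of $p_{aj}$ with fresh indeterminates, and $\vec y$ lists these. Finally, $E$ is a chosen expression for $a\wr\vec k$, where $k_i$ is the arity of $p_i$.
We write $\Lam(\Cl)$ for the resulting variety.
\end{definition}

\begin{example}
The club $\mathbf{Minj}$ is freely generated by $\mu_0$. With $\kk=\ww_{\mu_0}$, the nontrivial equations are
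\[
\kk=\lambda^*zx.\kk zx,\qquad \kk(hz)x=h(\kk zx),\qquad \kk z(xy)=\kk(\kk zx)y,\qquad \kk zu=z .
\]
\end{example}

\begin{theorem}\label{thm:variety}
For every club $\Cl$, the functor $O\mapsto O(0)$, with $\ww_a=s^{1+n}([z\vec y](1+a))$, is an equivalence $\Sc(\Cl)\to\Lam(\Cl)$.
If $X$ and $R$ are finite, then $\Lam(\Cl)$ has a finite signature and finitely many axioms.
\end{theorem}
\begin{proof}
Let $A$ be a planar $\lambda$-algebra. We may read (S1)--(S4) as equations in $P_A$.
Via $\ww_a\mapsto\omega_a$, the elements satisfying (S1) correspond bijectively to the operations in $P_A(1+n)$.
Equation (S2) says that $\omega_a\in\E_{P_A}(m,n)$.
Equation (S3) says that $a\mapsto\omega_a$ extends, necessarily uniquely, to a strict monoidal functor on $\Cl$.
Equation (S4) is \eqref{eq:nat} for generators and basic operations.

By Lemma~\ref{lem:basic} and Proposition~\ref{prop:structure}, the expansions of $A$ to an $\Cl$-$\lambda$-algebra therefore correspond bijectively to the $\Cl$-actions on $P_A$.
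A homomorphism preserves the $\ww_a$ iff the induced morphism of operads preserves the actions.
So the equivalence of Proposition~\ref{prop:planar} lifts to the one claimed.
For the last statement, note that (S4) has $3^n$ instances for a generator with codomain $n$.
\end{proof}

The proof also shows that different presentations give varieties that are isomorphic over $\mathbf{Set}$.
By the theorem, $L(0)$ is the initial $\Cl$-$\lambda$-algebra. Hence \emph{every element of $L(0)$ is the value of a closed term of the signature}.

\subsection{Weak reduction}
A \emph{combinatory term} is built by application from variables and \emph{atoms}. The atoms are $\ii$, $\bb$, the $\ww_a$, and the $c^\bullet$ with $c$ a closed combinatory term.
We regard it as a $\lambda$-term by reading the atoms as $\mathbf I$, $\mathbf B$, $\mathbf W_a$ and $\lambda x.xc$. This gives its value in $T(0)$.
\emph{Weak reduction} is given by the following rules, applied anywhere outside atoms:
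\[
\ii p\to p,\qquad \bb pqq'\to p(qq'),\qquad c^\bullet p\to pc,\qquad \ww_ap\,q_1\cdots q_n\to p\,q_{a1}\cdots q_{am}.
\]

\begin{lemma}\label{lem:weak}
Let $t$ be a combinatory term. If $t=_\beta xN_1\cdots N_p$, then $t\red xt_1\cdots t_p$ with $t_i=_\beta N_i$.
If $t=_\beta N$ for a combination $N$, then $t\red N$.
\end{lemma}
\begin{proof}
Contract the weak redex at the head for as long as there is one. Each step is a nonempty head $\beta$-reduction, so the process stops.
An atom with too few arguments is $\beta$-equal to an abstraction.
By Church--Rosser, the result is therefore $xt_1\cdots t_p$ with $t_i=_\beta N_i$.
The second claim follows by induction on $N$.
\end{proof}

\section{A triple equivalence}
In this section $\Cl$ is symmetric and is presented as in Lemma~\ref{lem:fp}. Write $\cc=\ww_\tau$ and $\ww_k=\ww_{\mu_k}$.
By (A3), every $O(0)$ satisfies $\cc\ii u=\lambda x.\ii xu=u^\bullet$.
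We may therefore treat $u^\bullet$ as an abbreviation for $\cc\ii u$, and work in the signature $\Sigma$ that consists of application and the constants $\bb$, $\cc$, $\ii$ and $\ww_k$ for $k\in D_0$.

Each of the finitely many axioms $t=t'$ of $\Lam(\Cl)$ has two properties.
\begin{enumerate}
\item[(i)] The number of occurrences of each of its parameters in either side lies in $D$.
Indeed, $\lambda^*$ does not change these numbers. They are all $1$, except on the right of (S4), where $u_i$ occurs $|a^{-1}(i)|$ times.
\item[(ii)] Both sides are $\beta$-equal to one term $\lambda\vec x.N$, where $N$ is a combination.
The two sides agree because $T(0)$ is an $\Cl$-$\lambda$-algebra. For (P0)--(P5) the shape is seen by inspection.
For (S1) and (S3), $N$ has the form $zx_{a1}\cdots x_{am}$. For (S2) it is $h(zx_{a1}\cdots x_{am})$, and for (S4) it is $zp_{a1}\cdots p_{am}$.
\end{enumerate}

\begin{theorem}\label{thm:triple}
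If $\Cl$ is symmetric, the functors
\[
\Sc(\Cl)\xrightarrow{\ O\mapsto O(0)\ }\alg(L)\xrightarrow{\ G\ }\Lam(\Cl)
\]
are equivalences, where $G$ retains the action of $\app$ and of the constants of $\Sigma$.
\end{theorem}
\begin{proof}
Let $A$ be an $L$-algebra. A $\Sigma$-term whose variables have multiplicities in $D$ is obtained from $\app$ and the constants by composition and the action of $\Cl$. So its term function on $A$ is the action of the corresponding element of $L$.
By (i), (ii) and Proposition~\ref{prop:initial}, the two sides of each axiom give the same element of $L$. Thus $G(A)$ lies in $\Lam(\Cl)$.

The constants generate $L(0)$ under application. By \eqref{eq:name}, they and $\app$ generate $L$ under composition. Hence $G$ is fully faithful.
The displayed composite is the equivalence of Theorem~\ref{thm:variety}, so $G$ is also essentially surjective. Both functors are therefore equivalences.
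\end{proof}

A \emph{combinatory $\Sigma$-algebra} is a $\Sigma$-algebra that satisfies
\[
\ii x=x,\qquad \bb xyz=x(yz),\qquad \cc xyz=xzy,\qquad \ww_kxy=x\underbrace{y\cdots y}_{k}.
\]
For $\mathbf{Bij}$, $\mathbf{Inj}$ and $\mathbf{Srj}$ these are the $\mathbf{BCI}$-, $\mathbf{BCIK}$- and $\mathbf{BCIW}$-algebras.

\begin{theorem}\label{thm:one}
If $\Cl$ is symmetric, there is one equation between closed $\Sigma$-terms such that the $\Cl$-$\lambda$-algebras are exactly the combinatory $\Sigma$-algebras satisfying it.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:triple} and Proposition~\ref{prop:initial}, every $\Cl$-$\lambda$-algebra is a combinatory $\Sigma$-algebra, and it identifies $\beta$-equal closed terms.
It thus suffices to find two $\beta$-equal closed terms whose equality implies all the axioms in a combinatory $\Sigma$-algebra.

For a combination $N$ in which the variables $\vec y$ have multiplicities in $D$, choose a closed $\Sigma$-term $\{\vec y.N\}$ that is $\beta$-equal to $\lambda\vec y.N$. This is possible because the constants generate $L(0)$.
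By Lemma~\ref{lem:weak}, $\{\vec y.N\}\vec y=N$ holds in every combinatory $\Sigma$-algebra.

We first remove the parameters. Write a side of an axiom as $t=N(\vec e,\vec u)$, where $\vec e$ lists the occurrences of constants and $N(\vec y,\vec u)$ is a combination.
By (i) we can form $\bar t=\{\vec y\vec u.N\}\vec e$. Then $\bar t=_\beta\lambda\vec u.t$, and $\bar t\vec u=t$ holds in combinatory $\Sigma$-algebras.
So the axioms follow from finitely many closed equations $c_j=c_j'$, $1\le j\le p$.
By (ii), both $c_j$ and $c_j'$ are $\beta$-equal to some $\lambda x_1\dots x_{n_j}.N_j$ with $N_j$ a combination.

Write $J_j(y)=y\,\ii\cdots\ii$, with $n_j$ copies of $\ii$. Then $J_j(c_j)x=_\beta x$.
By Lemma~\ref{lem:weak}, $J_j(c_j)x=x$ holds in every combinatory $\Sigma$-algebra, and likewise for $c'_j$.
Put $e=\{y_1\dots y_pf.\,fy_1\cdots y_p\}$. The required equation is
\[
e\,c_1\cdots c_p=e\,c'_1\cdots c'_p .
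\]
Its sides are $\beta$-equal. To recover $c_j=c'_j$, apply both sides to
\[
\{y_1\dots y_p.\ J_1(y_1)(J_2(y_2)(\cdots(J_p(y_p)\,y_j)\cdots))\},
\]
in which the factor $J_j(y_j)$ is omitted, so that each $y_i$ occurs once.
\end{proof}

The number of closed equations cannot be lowered to zero. Weak reduction is orthogonal, hence confluent, and $\bb\ii\ii$ and $\ii$ are distinct normal forms.

\section{The limits of the equivalence}
We begin with two properties of varieties that depend only on the underlying category.
A variety is \emph{of finite type} if finitely many of its term operations generate all the others.
It is \emph{narrow} if there is a number $N$ such that every term operation $g(\vec z,\vec y)$, for lists $\vec z$ and $\vec y$ of any lengths, can be written as
\[
g(\vec z,\vec y)=F(\vec z,H_1(\vec y),\dots,H_N(\vec y))
\]
with term operations $F$ and $H_i$.

\begin{lemma}\label{lem:morita}
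Being of finite type and being narrow are invariant under equivalence of categories.
\end{lemma}
\begin{proof}
The Lawvere theories of equivalent varieties have equivalent idempotent completions \cite{ARV}.
So there is a category with finite products and two objects $Y,Z$ with the following properties. The term operations of the two varieties are the maps $Y^n\to Y$ and $Z^n\to Z$, and there are retractions
\[
Z\xrightarrow{i}Y^p\xrightarrow{\rho}Z,\qquad Y\xrightarrow{j}Z^q\xrightarrow{\sigma}Y,\qquad \rho i=\id,\quad\sigma j=\id .
\]
For $g:Z^n\to Z$ put $g'=ig\rho^n:Y^{pn}\to Y^p$. Then $g=\rho g'i^n$.

For $f:Y^n\to Y^m$ put $\bar f=j^mf\sigma^n$. The assignment $f\mapsto\bar f$ preserves composition and tupling. It sends a projection to a projection followed by $j\sigma$.
Moreover $g=(\rho\sigma^p)\circ\overline{g'}\circ(j^pi)^n$.
So if finitely many $f$ generate the operations on $Y$, then the components of these $\bar f$, of $j\sigma$, of $\rho\sigma^p$ and of $j^pi$ generate those on $Z$.

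Suppose that the variety of $Y$ is narrow with bound $N$, and let $g:Z^m\times Z^n\to Z$.
Treating the $p$ components separately, we factor $g'$ through $\id\times H$ for some $H:Y^{pn}\to Y^{pN}$.
Then $g$ factors through $\id\times(j^{pN}Hi^n)$. So the variety of $Z$ is narrow with bound $pqN$.
\end{proof}

\begin{lemma}\label{lem:narrow}
For every club $\Cl$, the variety $\Lam(\Cl)$ is narrow.
\end{lemma}
\begin{proof}
The identity $(uv)^\bullet=\bb v^\bullet(\bb u^\bullet\bb)$, one of Hasegawa's axioms, holds in every $O(0)$: both sides are $\lambda x.x(uv)$.
It lets us push $(-)^\bullet$ through applications. So any term $g(\vec z,\vec y)$ equals one built by application from terms in $\vec z$ alone and terms in $\vec y$ alone.
Replace the former, say $F_1,\dots,F_l$ from left to right, by indeterminates $x_1,\dots,x_l$, and call the result $t$.
Then $H=\lambda^*\vec x.t$ is a term in $\vec y$, and $g=H(\vec y)F_1(\vec z)\cdots F_l(\vec z)$.
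\end{proof}

\subsection{Reduction without exchange}
In this subsection $\Cl$ is not symmetric, and we take $X=\Cl$.

Number the variable occurrences of a combinatory term from left to right.
A weak step $t\to t'$ has an \emph{ancestor map}, which sends each occurrence in $t'$ to the occurrence in $t$ of which it is a copy.
For the first three rules this is an identity. For the rule of $\ww_a$ it has the form $l+(a\wr\vec k)+l'$, where $k_i$ counts the occurrences in $q_i$.
So ancestor maps belong to $\Cl$. By Lemma~\ref{lem:clubs}, a step with bijective ancestor map leaves the word of variable occurrences unchanged.

Fix a variable $z$. Call $t$ \emph{spread} if $z$ occurs exactly once in $t$, as the leftmost variable occurrence, and every subterm without $z$ has at most one variable occurrence.

\begin{lemma}\label{lem:spread}
If $t\to t'$ has a bijective ancestor map and $t'$ is spread, then $t$ is spread.
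\end{lemma}
\begin{proof}
The two terms have the same word of occurrences, so the condition on $z$ holds in $t$.
Suppose that $t$ has a subterm $e$ without $z$ and with at least two variable occurrences. We find such a subterm in $t'$.

If $e$ contains the redex or is disjoint from it, take the subterm of $t'$ in the same position.
If $e$ lies in an argument of the redex, that argument contains variables and so is copied exactly once; take the copy of $e$.
Otherwise $e$ is the head atom of the redex applied to some, but not all, of its arguments.
As $e$ contains a variable and $z$ is leftmost, the remaining arguments do not contain $z$ either. Take the contractum.
\end{proof}

\begin{proposition}\label{prop:infinite}
If $\Cl$ is neither symmetric nor one of $\mathbf{Id}$ and $\mathbf{Minj}$, then $\Lam(\Cl)$ is not of finite type.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:clubs}, all maps in $\Cl$ are surjective, and $\mu_d\in\Cl$ for some $d\ge2$.
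Let $k\geq1$ and $a=\mu_d\wr(k)$.
We claim that every closed combinatory term $c$ with $c=_\beta\mathbf W_a$ involves a constant $\ww_b$, $b:m\to n$, with $m>k$.
The proposition follows, since finitely many term operations involve only finitely many constants.

Write $\vec x=x_1\cdots x_k$. By Lemma~\ref{lem:weak},
\[
c\,z\,\vec x\red z\,\vec x\cdots\vec x,
\]
with $d$ copies of $\vec x$ on the right. The final term is spread.
The number of occurrences grows, so there is a last step $t\to t'$ whose ancestor map is not bijective.
By Lemma~\ref{lem:spread}, $t'$ is spread, and its word of occurrences is $z\vec x\cdots\vec x$.

The ancestor map of this step is surjective, hence not injective. So the step is a contraction
\[
\ww_b\,p\,q_1\cdots q_n\to p\,q_{b1}\cdots q_{bm}
\]
in which $b(j)=b(j')=i$ for some $j<j'$, and $q_i$ contains a variable. The constant $\ww_b$ already occurs in $c$, possibly inside an atom.
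Since $z$ occurs once in $t'$, it does not occur in $q_i$. Since it is leftmost, it occurs in none of $q_{bj},\dots,q_{bj'}$.
Each of these arguments therefore has at most one variable occurrence.
The first and the last of them contain the same variable. Two occurrences of the same variable in $z\vec x\cdots\vec x$ are at distance at least $k$.
Hence $j'-j\ge k$, and $m>k$.
\end{proof}

\begin{proposition}\label{prop:wide}
If $\Cl$ is not symmetric, then $\alg(L)$ is not narrow.
\end{proposition}
\begin{proof}
Suppose that $zy_1\cdots y_k=F(z,H_1(\vec y),\dots,H_N(\vec y))$ holds in $\alg(L)$. We show that $N\ge k$.
By \eqref{eq:name}, every term operation of $\alg(L)$ is built by application from variables and elements of $L(0)$. So $F$ and the $H_i$ are given by combinatory terms.
Let $t$ be the result of substituting the $H_i$ into $F$. Evaluating in the $L$-algebra $T(0)$, we get $t=_\beta zy_1\cdots y_k$.

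Suppose first that all maps of $\Cl$ are surjective. By Lemma~\ref{lem:weak}, $t\red zy_1\cdots y_k$.
The variables of the final term are distinct, so the composite of the ancestor maps is injective. Each of these maps is surjective, and so each is bijective.
By Lemma~\ref{lem:spread}, $t$ is spread. Hence every $H_i$ that occurs in $t$ contains at most one variable. All the $y_j$ occur in $t$, so $N\geq k$.

By Lemma~\ref{lem:clubs}, the remaining case is $\Cl=\mathbf{Minj}$.
Each $H_i$ is then an affine $\lambda$-term, and so has a normal form $\lambda\vec x.v\vec M$.
Suppose that $v$ is one of the $\vec x$. By Lemma~\ref{lem:weak}, $H_i\vec x\red v\vec p$ with $\vec p=_\beta\vec M$.
Ancestor maps are monotone, so no $y_j$ occurs in $\vec p$. Hence none occurs in the normal forms $\vec M$.
Thus the normal form of each $H_i$ either is closed or has some $y_j$ as its head variable.

If $N<k$, some $y_j$ is not among these head variables.
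Substitute $(\lambda x.xx)(\lambda x.xx)$ for every $y_l$ with $l\ne j$, and $\lambda x_1\dots x_k.x_j$ for $z$.
Then $t$ becomes $\beta$-equal to $y_j$. Each $H_i$ becomes a term that is $\beta$-equal to a closed one or has no head normal form.
By genericity we may replace those of the second kind by $\mathbf I$.
So a closed term is $\beta$-equal to $y_j$, which contradicts Church--Rosser.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:final}
Let $\Cl$ be a faithful Cartesian club, and let $L$ be the initial semiclosed $\Cl$-operad.
\begin{enumerate}
\item The functor $O\mapsto O(0)$ is an equivalence from $\Sc(\Cl)$ to the variety $\Lam(\Cl)$.
\item The categories $\Sc(\Cl)$ and $\alg(L)$ are equivalent if and only if $\Cl$ is symmetric.
In that case $O\mapsto O(0)$ is an equivalence, and $\Lam(\Cl)$ is defined by the reduction laws of finitely many combinators and one closed equation.
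\item If $\Cl$ is symmetric, $\mathbf{Id}$ or $\mathbf{Minj}$, then $\Lam(\Cl)$ has a finite equational presentation.
For every other club, $\Sc(\Cl)$ is not equivalent to any variety with a finite signature.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Theorem~\ref{thm:variety}.
In (2), the symmetric case is Theorems~\ref{thm:triple} and~\ref{thm:one}. The other case follows from (1), Lemmas~\ref{lem:morita} and~\ref{lem:narrow}, and Proposition~\ref{prop:wide}.
In (3), the first statement follows from Lemma~\ref{lem:fp} and Theorem~\ref{thm:variety}. The second follows from (1), Lemma~\ref{lem:morita} and Proposition~\ref{prop:infinite}.
\end{proof}

\subparagraph*{Further work}
For a general club without exchange we have defined $L$ by its universal property, and we have not decided whether $L\to T$ is injective.
The classification does not depend on this. The proof of Proposition~\ref{prop:wide} uses only the algebra $T(0)$, so it applies equally to the image of $L$ in $T$, which is the operad of $\Cl$-terms modulo ordinary $\beta$-conversion.
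It would also be interesting to extend the classification to structural rules that are not determined by their underlying functions, such as braidings.

\appendix
\section{Missing proofs}\label{app:proofs}

\subparagraph*{Proof of Lemma \ref{lem:fp}.}
The club $\mathbf{Id}$ needs no generators. The club $\mathbf{Minj}$ is free on $\mu_0$: by the interchange law, every formal expression is a sum of copies of $\mu_0$ and $1$, and distinct sums are distinct functions.

A symmetric club is the PROP associated with the symmetric operad that has one operation in each arity in $D$ and no others.
A presentation of this operad is also a presentation of its PROP as a symmetric monoidal category.
To obtain a monoidal presentation one adds the generator $\tau$, the relation $\tau\circ\tau=\id$, the braid relation, and the naturality of the symmetry at each generator. The last of these reads $\tau\circ(\mu_k+1)=(1+\mu_k)\circ\gamma$, where $\gamma$ is a word in $\tau$ for the cycle that moves the last element to the front.
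It thus suffices to present the operad finitely.

Let $D=1+M$. Every submonoid of $\mathbb N$ is finitely generated, and finitely generated commutative monoids are finitely presented \cite{Redei}.
Choose a finite presentation of $M$ with nonzero generators $k-1$, $k\in D_0$.
Write $\circ_1$ for composition at the first input, and call $\mu_{k_1}\circ_1\dots\circ_1\mu_{k_p}$ a \emph{comb}. Impose the following relations:
\begin{enumerate}
\item[(a)] each $\mu_k$ and each $\mu_k\circ_1\mu_l$ is invariant under all permutations;
\item[(b)] $\mu_k\circ_1\mu_l=\mu_l\circ_1\mu_k$;
\item[(c)] the combs given by the two sides of a defining relation of $M$ are equal.
\end{enumerate}
By (b) and (c), combs of the same arity are equal.

Every comb is invariant under all permutations. For $p\le2$ this is (a).
For $p\ge3$, by induction it is invariant under the permutations of the inputs of $\mu_{k_2}\circ_1\dots\circ_1\mu_{k_p}$. By (a), it is also invariant under the permutations of the inputs attached directly to $\mu_{k_1}$ or $\mu_{k_2}$.
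These two sets of inputs cover all of them, and they intersect because $k_2\geq 2$. So their permutations generate the symmetric group.

Finally, every nontrivial tree of generators equals a comb. Remove a vertex all of whose inputs are leaves. By induction the rest is a comb, and by invariance the vertex may be reattached at its first input.
So there is exactly one operation in each arity in $D$.

For $D=\{0,1\}$ the operad is free on $\mu_0$.
For $D=\mathbb N$, take the above presentation of $\{1,2,\dots\}$ with generator $\mu_2$, and add $\mu_0$ and the relation $\mu_2\circ_1\mu_0=1$. Every tree then equals $\mu_0$ or a tree without $\mu_0$. \qed

\subparagraph*{Proof of Proposition \ref{prop:initial}.}
By the closure property of $D$ in Lemma~\ref{lem:clubs}, the classes of $D$-terms form a semiclosed suboperad of $T$. Let $O$ be any semiclosed $\Cl$-operad.

Call a term \emph{admissible} if the multiplicities of its bound variables lie in $D$.
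If $M$ is admissible and has $m$ free variable occurrences, define $|M|\in O(m)$ by
\[
|x|=1,\qquad |PQ|=\app\an{|P|,|Q|},\qquad |\lambda x.P|=s([\,|P|\,]a).
\]
Here $a$ sends the occurrences of $x$ in $P$ to $m+1$, and the other free occurrences, in order, to $1,\dots,m$. It lies in $\Cl$ by Lemma~\ref{lem:clubs}.
If $M'$ is obtained by substituting an admissible $N_j$ for the $j$-th free occurrence in $M$, for each $j$, then
\begin{equation}\label{eq:subst}
|M'|=|M|\an{|N_1|,\dots,|N_m|}.
\end{equation}
This is proved by induction on $M$. For an abstraction use the axiom for $s$ and (A3), noting that the map attached to $M'$ is $a\wr(k_1,\dots,k_m,1)$, where $k_j$ is the arity of $|N_j|$.

We claim that if $M$ is admissible and $M\to_\beta M'$, then $M'$ is admissible, the ancestor map $\rho$ on free occurrences lies in $\Cl$, and $|M|=[\,|M'|\,]\rho$.
Suppose $M=(\lambda x.P)Q$ is itself the redex, and $Q$ has $l$ free occurrences. Then $\rho=a\wr(1,\dots,1,l)$, and by (A3) and \eqref{eq:subst},
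\[
|M|=([\,|P|\,]a)\an{1,\dots,1,|Q|}=[\,|M'|\,]\rho .
\]
A step inside an application is handled by (A2).
Now let $M=\lambda x.P$, and let $P\to_\beta P'$ have ancestor map $\rho_0$.
Then $a\circ\rho_0\in\Cl$, so the multiplicity of $x$ in $P'$ and the fibre sizes of $\rho$ lie in $D$.
Also $a\circ\rho_0=(\rho+1)\circ a'$, where $a'$ is the map attached to $\lambda x.P'$. The claim follows from \eqref{eq:equiv}.

For a $D$-term $M$ in the context $x_1,\dots,x_n$, let $c_M\in\Cl$ send each free occurrence of $x_i$ to $i$. Put $\iota(M)=[\,|M|\,]c_M$.
If $M\to_\beta M'$, then $c_{M'}=c_M\circ\rho$. So $M'$ is a $D$-term and $\iota(M')=\iota(M)$.
By Church--Rosser, $\iota$ is well defined on $\beta$-classes.
It preserves the action by (A1), composition by \eqref{eq:subst} and (A1)--(A3), $r$ by (A2), and $s$ by \eqref{eq:equiv}.
Finally, the same recursion builds every $D$-term from $1$ and $\app$ by composition, $s$ and the action. Hence $\iota$ is the only such morphism. \qed

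\end{document}
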